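# A black hole coupled with nonlinear electrodynamics in a quintessence universe: Existence, Thermodynamics, Geodesics, and Nonlinear Stability

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that black holes (BHs) with a nonlinear electrodynamics (NLED) source exist in a universe accelerated by a quintessence field (QF), and that they are asymptotically stable in spherical symmetry. The QF is a canonical scalar with an exponential potential, rather than the static anisotropic fluid of Kiselev. The result holds for every state parameter $-1<w<-1/3$, every NLED whose energy density decays at least as fast as Maxwell's, and every non-extremal mass. The Schwarzschild BH is included. If the BH is small compared with the Hubble radius $1/H$, an open set of initial data evolves for all time, from inside the event horizon out to any fixed multiple of the Hubble radius. The metric tends to a static BH at fixed radius and to the power-law cosmology on Hubble scales. The horizon area obeys $\mathcal A=\mathcal A_\infty[1-2H/\kappa+o(H)]$, where $\kappa$ is the final surface gravity, whatever the value of $w$. No Kiselev term appears in the late-time metric or in the effective potential of geodesics.

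**Keywords**: black holes; nonlinear electrodynamics; quintessence field; accretion; thermodynamics; geodesics; nonlinear stability

## 1 Introduction

NLED supplies a large family of static BHs in general relativity. It includes the Born–Infeld solution and the regular metrics of Bardeen and Hayward, which can be sourced by a magnetic monopole [1, 2]. Since the expansion of the universe is accelerating, one would like to place these BHs in dark energy. The standard dynamical model is quintessence, a scalar field rolling down a potential. An exponential potential gives a Friedmann–Lemaître–Robertson–Walker (FLRW) universe with constant $w$ [3]. Ringström proved that this universe is nonlinearly stable when it accelerates [4].

Most work on BHs surrounded by quintessence follows Kiselev [5] and adds a power of $r$ to the metric function. In this way Al-Badawi and Ahmed [6] obtained

$$f=1-\frac{2Mr^2e^{-k/r}}{r^3+g^3}-\frac{\Lambda r^2}{3}-\frac{c_q}{r^{3w+1}},$$

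and studied its thermodynamics, geodesics and Regge–Wheeler potential. Visser has pointed out that the source of the last term is an anisotropic fluid, not the quintessence of cosmology [7]. Such metrics therefore leave open what happens to a BH in an actual QF.

Several authors have treated a rolling scalar directly. Jacobson [8] and Frolov and Kofman [9] used test-field solutions. Chadburn and Gregory [10], and Gregory, Kastor and Traschen [11], included the back-reaction to leading order in slow roll. De Cesare and Oliveri [12] removed the slow-roll assumption in an expansion about the horizon, leaving the matching to the cosmological region open. Numerical evolutions are given in [13]. The exact solutions of Gibbons and Maeda [14] and Maeda and Nozawa [15] need two gauge fields with particular couplings to the scalar. Other exact cosmological BHs use an anisotropic fluid [16]. Rigorous stability theorems are available when the acceleration comes from a cosmological constant [17, 18]. We know of no such theorem for a BH in a quintessence universe.

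The present work is motivated by [6], and solves the problem posed there with a true QF as the only dark energy. We prove global existence and asymptotic stability for the full spherically symmetric equations. We make no slow-roll approximation, allow an arbitrary NLED, and keep the mass as a free parameter. We also prove the accretion law suggested by [8–11], with an error bound. The solution is not in closed form.

The paper is organized as follows. Sec. 2 states the existence theorem and describes the horizon. Sec. 3 treats the thermodynamics and Sec. 4 the geodesics. Sec. 5 derives the perturbation equations and proves the theorem. Sec. 6 summarizes the results and their limits.

## 2 BH solution with NLED under quintessence

We set $8\pi G=1$ and measure masses as lengths. The action is

$$S=\int d^4x\sqrt{-\tilde g}\left[\frac R2-\frac12|\nabla\phi|^2-V_0e^{-\lambda\phi}-\mathcal L(\mathcal F)\right],\qquad \lambda^2=2\epsilon,\quad \epsilon=\tfrac32(1+w)\in(0,1), \tag{1}$$

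with $V_0>0$ and $\mathcal F=\frac14F_{\mu\nu}F^{\mu\nu}$. It is convenient to replace $\phi$ by the function $t>0$ defined by

$$V:=V_0e^{-\lambda\phi}=(3-\epsilon)H^2,\qquad H=\frac1{\epsilon t},\qquad d\phi=\lambda H\,dt. \tag{2}$$

In the FLRW solution, $t$ is cosmic time and $H$ is the Hubble rate.

Consider the line element $ds^2=\gamma_{ab}dx^adx^b+r^2d\Omega^2$. The monopole $F_{\theta\varphi}=g\sin\theta$ solves the NLED equations. Its energy density is $\rho(r)=\mathcal L(g^2/2r^4)$, and its pressures are $p_r=-\rho$ and $p_\perp=-\rho-r\rho'/2$. Without the QF, the static solutions have the metric function

$$f_M(r)=1-\frac{2M}{r}+\frac1r\int_r^\infty\rho(\bar r)\,\bar r^2\,d\bar r. \tag{3}$$

We make two assumptions.

- The density $\rho$ is smooth, and $|\rho|+r|\rho'|=O(r^{-4})$ at infinity.
- For the chosen mass $M_0$, the function $f:=f_{M_0}$ has a largest positive zero, and this zero is simple. We take it as the unit of length.

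No energy condition is imposed on $\rho$. The assumptions cover the non-extremal Schwarzschild, Reissner–Nordström, Born–Infeld, Bardeen and Hayward BHs. They also cover the NLED part of the metric of [6], for which $\rho=2r^{-2}\,[\mu r^3e^{-k/r}/(r^3+g^3)]'$ with a coupling constant $\mu$. That metric is the member $M=\mu$ of (3).

### Field equations

Let $\Box_2$ and $\operatorname{div}$ be the wave operator and divergence of $\gamma$, and let $\Box$ be the four-dimensional wave operator. Put $F=|\nabla r|^2$ and $B=\Box_2r$, and define the local mass $m$ by $F=f_m(r)$. The field equations are

$$\begin{gathered}\nabla_a\nabla_br=\tfrac12B\gamma_{ab}-\tfrac r2\left(\phi_a\phi_b-\tfrac12\gamma_{ab}|\nabla\phi|^2\right),\qquad B=f_m'(r)-rV,\\ \Box t=-HQ,\qquad Q:=3-\epsilon-\epsilon|\nabla t|^2,\end{gathered}\tag{4}$$

together with the angular Einstein equation. The prime on $f_m$ is taken at fixed $m$.

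Near the BH we use ingoing coordinates, $\gamma=-e^{2\delta}Fdv^2+2e^\delta dv\,dr$, and the null vectors $Y=\partial_r$ and $\ell=2e^{-\delta}\partial_v+F\partial_r$. The Kodama vector [19] is $T=\frac12(\ell-FY)$. We define

$$s=-Yt,\quad P=\ell t,\quad Z=Tt=\tfrac12(P+Fs),\quad b=\epsilon H^2rs^2,\quad \bar b=\epsilon H^2rP^2.$$

Then $|\nabla t|^2=-Ps$, and (4) gives $Y\delta=b$ together with

$$\operatorname{div}Y=b,\quad \operatorname{div}\ell=B,\quad [Y,\ell]=BY-b\ell,\quad YF=B-bF,\quad \ell F=BF-\bar b, \tag{5}$$

$$2Ym=H^2r^2(3-\epsilon+\epsilon Fs^2),\qquad 2\ell m=H^2r^2\big((3-\epsilon)F+\epsilon P^2\big), \tag{6}$$

$$\ell s+\Big(B+\frac Fr\Big)s-\frac Pr=HQ,\qquad YP+\Big(b+\frac1r\Big)P-\frac{Fs}r=-HQ. \tag{7}$$

Far from the BH we use $t$ itself as the time coordinate:

$$ds^2=-\frac{dt^2}{q^2}+\frac1{\Gamma^2}\Big(dr-\frac uq\,dt\Big)^2+r^2d\Omega^2. \tag{8}$$

The FLRW solution is $q=\Gamma=1$, $u=Hr$. Let $n=q\partial_t+u\partial_r$ and $e=\Gamma\partial_r$, let $\theta$ be the expansion of $n$, and put $\psi=\ln q$. The constraints and the scalar equation read

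$$2\partial_rm=H^2r^2Q,\qquad \Gamma^2=F+u^2,\qquad \theta=r^{-2}\partial_r(r^2u),\qquad n\psi=HQ/q-\theta. \tag{9}$$

The two descriptions are related by $q^2=Ps$, $\Gamma=Z/q$ and $u=(Fs-P)/2q$.

### The solution

Fix constants $0<\nu<\min\{1/3,(1-\epsilon)/\epsilon\}$ and $\xi_0>1/(1-\epsilon)$. For a time $\tau$, with $H=H(\tau)$, put

$$z=H^\nu,\qquad r_*=z/H,\qquad r_c=r_*/2,\qquad a=z\,(r_*/r)^{1/2}. \tag{10}$$

At late times $1\ll r_*\ll1/H$. We use two radii $r_0<1<r_2$, which depend only on $f$ and are chosen in Sec. 5. They satisfy $f'>0$ on $[r_0,r_2]$.

The leaf $S_\tau$ has two parts. The outer part is $\{t=\tau,\ r_c\le r\le\xi_0/H\}$. The inner part is the ingoing null segment that continues it from $r=r_c$ down to $r=r_0$.

Smooth data on $S_{t_0}$ that solve the constraints are called *$C_0$-admissible* if

$$|m(r_0)-M_0|<C_0z^3, \tag{11}$$

$$\begin{gathered}|s-1|+|P-1|<C_0a\ \ (r\le2r_*),\qquad |Ys|<C_0a\ \ (r\le r_2),\\ |\psi|+|u-Hr|<C_0a\ \ (r\ge r_*),\end{gathered}\tag{12}$$

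$$\int_{r_0}^{r_c}r^2(YZ)^2dr+\int_{r_c}^{\xi_0/H}\left[r^2(n\psi)^2+r^2(e\psi)^2+\psi^2\right]dr<C_0\frac{z^3}H. \tag{13}$$

These are open conditions. Since $a\gg1$ near the horizon, $\nabla\phi$ need not be timelike there. We write $z_0=z(t_0)$. Constants in $\lesssim$ and $O(\cdot)$ are independent of $\tau$, $t_0$ and the data.

**Theorem 1.** *Fix $C_0$. If $H(t_0)$ is small enough, all $C_0$-admissible data have a smooth development containing every leaf $S_\tau$, $\tau\ge t_0$. It has the following properties.*

*(a) The bounds (12) hold on every leaf, with a larger constant in place of $C_0$.*

*(b) For $r_c\le r\le\xi_0/H$, the metric is (8) with $|q-1|+|\Gamma-1|+|u-Hr|\lesssim z$.*

*(c) There is a mass $M_\infty=M_0+O(z_0^3)$ such that, for $r_0\le r\le r_c$,*

$$ds^2=-e^{2\delta}F\,d\tau^2+2e^\delta d\tau\,dr+r^2d\Omega^2,\qquad \delta=O(z),\qquad |m-M_\infty|\lesssim z^3+z^2r.$$

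*In particular, $F=f_{M_\infty}(r)+O(z^2)$.*

*(d) Near the horizon, $Z$ tends to $1$ on average:*

$$\int_{t_0}^\infty\frac H{z^3}\,\sup_{r\le r_2}(Z-1)^2\,d\tau\lesssim1. \tag{14}$$

The proof is given in Sec. 5. By (b), the QF on Hubble scales is a perfect fluid whose ratio of pressure to density is $w+O(z)$.

Admissible data exist, with a $C_0$ independent of $t_0$. On the null segment take $s\equiv1$, $m(r_0)=M_0$ and $P(r_0)=1$. Integrating the $Y$-equations in (6) and (7) gives

$$|P-1|+r|YZ|\lesssim(1+|\ln r|)/r+Hr.$$

Thus $\psi$ and $u-Hr$ are $O(z)$ at $r_c$. Cut both off smoothly between $r_c$ and $r_*$, and solve (9) for $m$ and $\Gamma$. Conditions (11)–(13) follow from $H^2r_*^3=z^3/H\ge1$ and $z^2r_*=z^3/H$.

For smoothness at the corner, $s$ must have the Taylor series that the outer data dictate. Modify $s$ accordingly in a thin layer, and integrate the constraints inward from the corner. The quantities in (11)–(13) change by arbitrarily little.

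### Horizon structure

Let $r_\infty$ be the largest zero of $f_{M_\infty}$, and let $\kappa=\frac12f'_{M_\infty}(r_\infty)$.

**Proposition 2.** *Exactly one outgoing radial null ray stays in $r_0\le r\le r_2$ for all $\tau$. Outgoing rays outside it reach $r=\xi_0/H$, and those inside it reach the trapped surface $r=r_0$. This ray is therefore the event horizon. Its radius $r_+(\tau)$ is non-decreasing and tends to $r_\infty$, and on it $0\le F\lesssim Hz^3$.*

*Proof.* For $r\le r_c$, outgoing rays obey $dr/d\tau=F/\ell\tau$. This is negative at $r_0$ and has a positive lower bound on $[r_2,r_c]$. Beyond $r_c$, part (b) gives $d(Hr)/dt=H[(1-\epsilon)Hr+1+O(z)]$. So a ray that passes $r_2$ reaches the outer boundary.

The starting points of rays that leave $[r_0,r_2]$ through either end form two disjoint non-empty open sets. Hence some ray never leaves. By (5), $Y(F/\ell\tau)=B/\ell\tau$, which has a positive lower bound on $[r_0,r_2]$. Two such rays would separate exponentially, so there is only one.

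On this ray $\ell F=BF-\bar b$, with $0\le\bar b\lesssim H^2a^2\lesssim Hz^3$. The only bounded solution is the one obtained by integrating from the future, and it obeys $0\le F\lesssim Hz^3$. Part (c) now gives $r_+=r_\infty+O(z^3)$. ∎

## 3 Thermodynamics of the NLED BH with QF

Let $m_+(\tau)$ and $\mathcal A(\tau)=4\pi r_+^2$ be the mass and area of the event horizon.

**Theorem 3.** *For every solution of Theorem 1,*

$$M_\infty-m_+=r_\infty^2H\,[1+O(z)],\qquad \frac{\mathcal A_\infty-\mathcal A}{\mathcal A_\infty}=\frac{2H}\kappa\,[1+O(z)]. \tag{15}$$

*Proof.* On the horizon, $P=2Z-Fs$, $F=O(Hz^3)$ and $Z,s=O(a)$. Hence $P^2=4Z^2+O(z^6)$. With $\ell\tau=2+O(z)$, Eq. (6) becomes

$$\frac{dm_+}{d\tau}=\epsilon H^2r_\infty^2\left[Z^2+O\big(z+zZ^2\big)\right].$$

We have $\int_\tau^\infty\epsilon H^2d\tau'=H$. By (14), $\int_\tau^\infty H^2(Z-1)^2d\tau'\lesssim Hz^3$. The Cauchy–Schwarz inequality then gives $\int_\tau^\infty H^2|Z-1|\,d\tau'\lesssim Hz^{3/2}$. This proves the first formula.

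For the second, expand $f_{M_\infty}(r_+)+2(M_\infty-m_+)/r_+=F=O(Hz^3)$ about $r_\infty$. The result is $r_\infty-r_+=(r_\infty H/\kappa)[1+O(z)]$. ∎

The leading terms in (15) do not contain $w$ or the initial perturbation. The NLED enters only through $r_\infty$ and $\kappa$. With the temperature $T_\infty=\kappa/2\pi$ and the entropy $S_+=\mathcal A/4G$, Eq. (15) reads

$$S_\infty-S_+=\frac{H}{\pi T_\infty}\,S_\infty[1+O(z)],\qquad \frac{M_\infty-m_+}G=T_\infty(S_\infty-S_+)[1+O(z)].$$

The second relation is the first law for the whole remaining accretion. For $\rho=0$, the BH has yet to gain the mass $4M_\infty^2H$, to leading order. Equation (15) is the integrated form of the rate suggested by the approximations of [8–11].

## 4 Geodesic equations

Consider a geodesic with angular momentum $\mathrm L$ and Kodama energy $\mathrm E=-T_\mu\dot x^\mu$. The normalization of its velocity gives

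$$\dot r^2+V_{\rm eff}=\mathrm E^2,\qquad V_{\rm eff}=F\left(\varsigma+\mathrm L^2/r^2\right),$$

where $\varsigma=1$ for timelike and $\varsigma=0$ for null geodesics. The energy $\mathrm E$ is not exactly conserved, since $T$ is not a Killing vector.

On any bounded range of $r$, Eq. (6) gives $Ym=O(Hz^3)$. Together with (15), this yields

$$F=f_{M_\infty}(r)+\frac{2r_\infty^2H}r+O(Hz). \tag{16}$$

The leading effect of the QF on $V_{\rm eff}$ is therefore a shift of the mass, and it decays like $1/\tau$. There is no term in $r^{-3w-1}$. For $\rho=0$, the maximum of the null potential lies at $r=3M_\infty[1-4M_\infty H+O(Hz)]$.

For $r\ge r_c$, ingoing radial null rays obey

$$\frac{d(Hr)}{dt}=H\left[(1-\epsilon)Hr-1+O(z)\right].$$

For a fixed large constant $C$, rays with $Hr>1/(1-\epsilon)+Cz$ leave through the outer boundary. Rays with $Hr<1/(1-\epsilon)-Cz$ fall into the BH. The cosmological event horizon thus lies at $Hr=1/(1-\epsilon)+O(z)$, inside the region where the solution is smooth.

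## 5 Perturbation equations and nonlinear stability

We now prove Theorem 1. The proof rests on two exact wave equations: one for $Z$, used in the *near zone* $r\le2r_*$, and one for $\psi$, used in the *far zone* $r\ge r_*$. The two variables agree to first order where the zones overlap, so their energy currents can be joined.

The red-shift and Morawetz-type currents are adapted from Dafermos and Rodnianski [20]. Commutation with the Kodama vector was used by Holzegel and Smulevici [21].

### 5.1 Master equations

For a function $\omega$, let $\operatorname{curl}\omega=(Y\omega)\ell-(\ell\omega)Y$. By (5), this vector is divergence-free. Also by (5), $T$ is divergence-free and

$$[T,Y]=bT,\qquad [T,\ell]=\tfrac12(bF\ell-\bar bY),\qquad L_T\gamma^{-1}=\tfrac12(b\,\ell\otimes\ell-\bar b\,Y\otimes Y).$$

Hence $(L_T\gamma^{-1})d\phi=\frac r4|\nabla\phi|^2\operatorname{curl}\phi$. Applying $T$ to $\Box\phi=V'$, and using $(\operatorname{curl}\phi)r=-2T\phi$, we get

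$$\Box(T\phi)=V''T\phi+\tfrac32|\nabla\phi|^2T\phi-\tfrac r4(\operatorname{curl}\phi)|\nabla\phi|^2.$$

Substituting $T\phi=\lambda HZ$ gives the first master equation:

$$\Box Z=2\epsilon H\,\nabla t\cdot\nabla Z+\epsilon H^2\left[(3-\epsilon)(1-Ps)Z-\tfrac r2(s\ell+PY)(Ps)\right]. \tag{17}$$

In the far zone, the acceleration of $n$ is $-(e\psi)e$. The Raychaudhuri equation is

$$n\theta=-(\theta-2u/r)^2-2u^2/r^2-R_{nn}-\nabla_\mu[(e\psi)e^\mu],\qquad R_{nn}=2\epsilon H^2q^2-V-\rho-r\rho'/2.$$

Also $\Box\psi=-nn\psi-\theta\,n\psi+\nabla_\mu[(e\psi)e^\mu]$. When $\theta$ is eliminated by (9), the terms in $(n\psi)^2$ cancel. We obtain the second master equation:

$$\Box\psi=\left[\frac{2(3-\epsilon)H}q-\frac{4u}r\right]n\psi+\epsilon H^2Q-\left(\frac{HQ}q-\frac{2u}r\right)^2-\frac{2u^2}{r^2}-R_{nn}. \tag{18}$$

Let $D_\pm=(n\pm e)/q$. In double null coordinates $(\bar u,\bar v)$ these are $\partial_{\bar v}/t_{\bar v}$ and $\partial_{\bar u}/t_{\bar u}$. It follows that

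$$D_\mp D_\pm\omega=-q^{-2}\Box_2\omega-AD_\pm\omega,\qquad \operatorname{div}(q^2\omega D_\pm)=q^2(D_\pm\omega+A\omega), \tag{19}$$

where $A=-q^{-2}\Box_2t=HQ/q^2-2u/(qr)$.

### 5.2 Bootstrap assumptions

Assume that on the leaves $t_0\le\tau\le\tau_1$ the bounds (12) hold with a large constant $K$ in place of $C_0$. Assume also that $|F-f|\le z_0$ in the near zone. We shall improve these bounds.

The constants are chosen in the order $r_2$, $r_0$, $r_1$, $\eta$, $K$, and finally $H(t_0)$. Until Sec. 5.5, implied constants may depend on $r_1$, $\eta$ and $K$. The constants written $C$ and $c>0$ do not.

Since $z^3\ge H$, in the near zone

$$r^{-1/2}\le a,\qquad z\lesssim a,\qquad Hr\lesssim z,\qquad Hra\lesssim z^2,\qquad Hra^2=z^3. \tag{20}$$

In the far zone, $1/r\le a^2\le z^2$ and $H\lesssim1/r$.

*The foliation.* On the null segment, $|t-\tau|\le\int|s|\,dr\lesssim r_*$. So $H(t)=H(\tau)[1+O(z)]$, and the two need not be distinguished in estimates. By (20), in the near zone

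$$b+\bar b\lesssim z^2/r,\qquad HQ=3H+O(z^2/r).$$

The curve $r=r_c(t)$ has tangent $\ell-[1+O(z)]Y$, and $\tau=t$ on it. Hence $\ell\tau=2+O(z)$ at the outer end of the null segment. Along the segment $Y\ln(\ell\tau)=-b$ and $\int b\,dr\lesssim z^2$, so the same estimate holds throughout it.

*The mass.* On $r=r_0$, Eq. (6) gives $4Tm=\epsilon H^2r^2(P^2-F^2s^2)=O(Hz^3)$, and $\int_\tau^\infty Hz^3d\tau'\lesssim z^3$. Along a leaf, (6) and (9) give, in the near zone,

$$|m(\tau,r)-m(\tau,r_0)|\lesssim H^2r^3+Hz^3r^2\lesssim z^2r. \tag{21}$$

Therefore, in the near zone,

$$|F-f|+r|B-f'|\lesssim z_0^2,\qquad |1-F|+r|B|\le C/r+O(z^2). \tag{22}$$

This improves the assumption on $F$. In the far zone $Q=3+O(a)$, so (9) and (4) give

$$F=1-H^2r^2+O(a),\quad \Gamma=1+O(a),\quad B=(\epsilon-2)H^2r+O(a/r),\quad A=H+O(a/r). \tag{23}$$

In both zones $T\tau=1+O(z)$. The volume form of $\gamma$ is $d\tau\,dr/T\tau$.

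*The near-zone equation.* Define

$$\Psi=Z-1,\quad x=r\ell\Psi,\quad y=-rY\Psi,\quad \tilde x=\ell(r\Psi)=x+F\Psi,\quad \tilde y=-Y(r\Psi)=y-\Psi,$$

and $W^2=\tilde x^2+\tilde y^2$. Equation (7) gives $|\ell s|+|YP|\lesssim(1+a)/r$. Differentiating $2Z=P+Fs$ then gives

$$|\ell P|+|Ys|\lesssim(1+a+|x|+|y|)/r.$$

Here we divide by $F$ only for $r\ge r_2$, and use the assumed bound on $Ys$ for $r\le r_2$. Since $r\nabla t\cdot\nabla Z=-\frac12(sx+Py)$, Eq. (17) yields

$$|r\Box\Psi|\lesssim H(1+a)(|x|+|y|)+H^2r(1+a)^2(1+a+|x|+|y|)\lesssim\frac zr\,(|x|+|y|+z). \tag{24}$$

*The far-zone equation.* Define

$$\Phi=r\psi,\qquad X_\pm=D_\pm\Phi+(1-2\epsilon)H\Phi,\qquad |X|^2=X_+^2+X_-^2.$$

Expand (18) in $\psi$ and $u-Hr$. The terms linear in $u-Hr$ cancel in the part without derivatives, and

$$\Box\psi=[2(1-\epsilon)H+O(a/r)]\,n\psi+2(1-\epsilon)(3-\epsilon)H^2\psi+O(a^2/r^2).$$

Now use $\Box_2\Phi=r\Box\psi+B\psi$ and $r\,n\psi=\frac q2(D_++D_-)\Phi-u\psi$. With (23), we find

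$$q^{-2}\Box_2\Phi=(1-\epsilon)H(D_++D_-)\Phi+(2-\epsilon)(1-2\epsilon)H^2\Phi+O\Big(\frac zr(|X|+z)\Big).$$

Insert this in (19), with $D_\pm H=-\epsilon H^2$. The terms proportional to $\Phi$ cancel, leaving

$$D_\mp X_\pm=-H\left[(2-\epsilon)X_\pm+\epsilon X_\mp\right]+O\Big(\frac zr(|X|+z)\Big). \tag{25}$$

*The overlap.* For $r_c\le r\le2r_*$ we have $P,s=1+O(z)$. By (5) and (22), $F-1$, $r\ell F$ and $rYF$ are $O(z^2)$. Hence $\psi=\Psi+O(z^2)$. Equation (7) gives $r\ell s,\ rYP=O(z)$, and so $r|\ell P|+r|Ys|\lesssim W+z$.

Compare the derivatives of $\Phi=\frac r2\ln(Ps)$ and $r\Psi=\frac r2(P+Fs-2)$, using $D_+=\ell/P$ and $D_-=-Y/s$. This gives

$$|X_+-\tilde x|+|X_--\tilde y|\lesssim zW+z^2. \tag{26}$$

### 5.3 Energy currents

Let $\sigma=\nu/4$, and let $r_1>r_2$ be a large fixed radius. On each leaf define $\mathcal G=\mathcal G_0+\mathcal G_1+\mathcal G_2$, where

$$\mathcal G_0=\int_{r_0}^{2r_1}(x^2+y^2)\,dr,\qquad \mathcal G_1=\int_{r_1}^{2r_*}\frac{W^2dr}{r^{1+\sigma}},\qquad \mathcal G_2=\int_{r_*}^{\xi_0/H}\frac{|X|^2dr}{r^{1+\sigma}}.$$

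Along a leaf $|\partial_r(r\Psi)|\le CW$, and on $[r_1,2r_1]$ we have $|\Psi|\le|y|+W$. Averaging over this interval, integrating, and applying the Cauchy–Schwarz inequality gives

$$\Psi^2\le Cr^\sigma(\mathcal G_0+\mathcal G_1)\qquad(r_1\le r\le2r_*). \tag{27}$$

Let $\mathfrak e$ be the sum of $x^2+y^2$ on $r\le2r_*$, of $\Psi^2$ on $r_1\le r\le2r_*$, and of $|X|^2$ on $r\ge r_*$. By (27), $\int\mathfrak e\,dr/r\lesssim H^{-\sigma}\mathcal G=z^{-1/4}\mathcal G$.

We write $\mathcal N$ for any term of size $O\big((z\mathfrak e+z^2\mathfrak e^{1/2}+z^4)/r\big)$. Since $z^2\mathfrak e^{1/2}\le z^{1/2}\mathfrak e+z^{7/2}$, such terms obey

$$\int|\mathcal N|\,dr\lesssim z^{1/4}\mathcal G+z^{13/4}. \tag{28}$$

*First current.* By (5),

$$\Box\Psi=\ell Y\Psi+(B+F/r)Y\Psi+\ell\Psi/r=Y\ell\Psi+(b+1/r)\ell\Psi+FY\Psi/r.$$

Equivalently, $Yx=r\Box\Psi-bx+Fy/r$ and $\ell y=-r\Box\Psi-By+x/r$. For $J_0=-\alpha x^2Y+\beta y^2\ell$ it follows that

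$$\operatorname{div}J_0=-(Y\alpha-b\alpha)x^2+(\ell\beta-B\beta)y^2+\frac{2(\beta-\alpha F)}r\,xy-2r\Box\Psi\,(\alpha x+\beta y).$$

Choose $r_2>1$ with $f'>0$ on $[1,r_2]$. Let $\zeta(r)$ be a non-increasing cutoff, equal to $1$ for $r\le(1+r_2)/2$ and to $0$ for $r\ge r_2$. Take

$$\alpha=1-j,\qquad \beta=F(1+j)+c_1\zeta,\qquad j=\tfrac12r^{-3}.$$

Using (5) and (24), we get

$$\operatorname{div}J_0=-\frac jr\,(3x^2-4Fxy+3F^2y^2)+c_1\Big[(F\zeta'-B\zeta)y^2+\frac{2\zeta}r\,xy\Big]+\mathcal N.$$

The first quadratic form is at least $x^2+F^2y^2$. Also $F\zeta'\le0$, and $B\ge c$ on the support of $\zeta$, so $2\zeta xy/r\le\frac12B\zeta y^2+C\zeta x^2$. For small $c_1>0$ we conclude that

$$\operatorname{div}J_0\le-c\,r^{-4}(x^2+y^2)+\mathcal N. \tag{29}$$

We take $r_0$ so close to $1$ that $\alpha,\beta\ge c$ throughout the near zone.

*Second current.* Let $h=0$ for $r\le r_1$, and $h'=\eta r^{-1-\sigma}$ for $r\ge r_1$. Thus $0\le h\le\eta/\sigma$. Put $J_1=-h(\tilde x^2Y+F\tilde y^2\ell)$.

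With $\Sigma=\Box_2(r\Psi)=r\Box\Psi+B\Psi$, we have $Y\tilde x=\Sigma-b\tilde x$ and $\ell\tilde y=-\Sigma-B\tilde y$. Therefore

$$\operatorname{div}J_1=-h'(\tilde x^2+F^2\tilde y^2)-2hB\Psi(\tilde x-F\tilde y)+\mathcal N. \tag{30}$$

By (22), the middle term is at most $C\eta r^{-2}|\Psi|W+\mathcal N$. By (27) and the Cauchy–Schwarz inequality,

$$\int_{r_1}^{2r_*}\eta\,r^{-2}|\Psi|W\,dr\le C\eta\,r_1^{\sigma-1}(\mathcal G_0+\mathcal G_1). \tag{31}$$

*Third current.* Put $J_2=q^2[(1+h)X_+^2D_-+(1-h)X_-^2D_+]$. We have $D_\pm r=Hr\pm1+O(a)$ and $rh'\le\eta$. Equations (19), (23) and (25) give

$$\begin{aligned}q^{-2}\operatorname{div}J_2&\le-h'|X|^2+H\left[(2\epsilon-3)|X|^2-4\epsilon X_+X_-\right]+C\eta H|X|^2+\mathcal N\\&\le-h'|X|^2+(4\epsilon-3+C\eta)H|X|^2+\mathcal N.\end{aligned}\tag{32}$$

*Joining the currents.* Let $\chi$ be a non-increasing cutoff in $r/r_*(\tau)$, equal to $1$ for $r\le r_*$ and to $0$ for $r\ge2r_*$. Define

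$$J=\chi(J_0+J_1)-r\Psi^2\operatorname{curl}\chi+(1-\chi)J_2.$$

Its divergence is

$$\operatorname{div}J=\chi\operatorname{div}(J_0+J_1)+(1-\chi)\operatorname{div}J_2+\left[J_0+J_1+\operatorname{curl}(r\Psi^2)-J_2\right]\chi. \tag{33}$$

The definitions give the identity

$$-x^2Y+Fy^2\ell+F\operatorname{curl}(r\Psi^2)=-\tilde x^2Y+F\tilde y^2\ell.$$

Moreover $J_2=-(1+h)PX_+^2Y+(1-h)sX_-^2\ell$. By (26), the $Y$ and $\ell$ components of the bracket in (33) are $O(z\mathfrak e+z^2W+z^4)$ in the overlap. Since $Y\chi$ and $\ell\chi$ are $O(1/r)$, the last term of (33) is of type $\mathcal N$.

### 5.4 The energy inequality

Define $E(\tau)=\int_{S_\tau}(J\tau)\,dr/T\tau=E_n+E_f$, where $E_f$ is the contribution of $(1-\chi)J_2$.

The curl term contributes $2\int|\partial_r\chi|\,r\Psi^2dr$ to $E_n$. The density of $J_0$ is comparable to $y^2$ on the null part of the leaf and to $x^2+y^2$ on the rest. In both cases it controls $(r\partial_r\Psi)^2$. Integrating $\partial_r(\chi r\Psi^2)$ gives the Hardy inequality

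$$\int\chi\Psi^2dr+\sup_r\chi r\Psi^2\le C\int\left[|\partial_r\chi|\,r\Psi^2+\chi(r\partial_r\Psi)^2\right]dr.$$

For small $\eta$, this absorbs the contribution of $J_1$. Thus $E_n\ge0$, and

$$\sup_r\chi r\Psi^2+\int_{r\ge r_c}\left[\chi W^2+(1-\chi)|X|^2\right]dr\le CE. \tag{34}$$

The fluxes through both boundaries reduce $E$. At $r=r_0$ we have $Jr=-\alpha x^2+\beta Fy^2\le0$, because $F<0$ there. The outer boundary moves with $dr/dt=\epsilon\xi_0$, while $D_\pm r\ge\xi_0-1-O(z)>\epsilon\xi_0$.

By (26), the terms containing $h'$ in (30) and (32), weighted by $\chi$ and $1-\chi$, integrate to at most $-c\eta(\mathcal G_1+\mathcal G_2)+O(z^4)$. Choose $r_1$ so large that the $\mathcal G_1$ term in (31) is absorbed by this. Then choose $\eta$ so small that its $\mathcal G_0$ term is absorbed by (29).

The divergence theorem and (28) now give, for small $H(t_0)$,

$$\frac{dE}{d\tau}+c'\mathcal G\le(4\epsilon-3+C\eta)HE_f+O(z^{13/4}),$$

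with $c'>0$ independent of $K$. Multiply by $H/z^3$, whose logarithmic derivative is $-(1-3\nu)\epsilon H<0$. The term in $E_n$ has a favourable sign. The total coefficient of $HE_f$ is

$$4\epsilon-3-(1-3\nu)\epsilon+C\eta=-3(1-\epsilon-\nu\epsilon)+C\eta.$$

This is negative for small $\eta$, by the choice of $\nu$. It is here that the acceleration condition $\epsilon<1$ produces decay.

By (12), (13) and (26), the initial value of $HE/z^3$ is bounded independently of $K$. Since $\int_{t_0}^\infty Hz^{1/4}d\tau\lesssim z_0^{1/4}$, we obtain

$$\frac H{z^3}E(\tau)+c'\int_{t_0}^\tau\frac H{z^3}\,\mathcal G\,d\tau'\le C_1, \tag{35}$$

where $C_1$ is independent of $K$ once $H(t_0)$ is small.

### 5.5 Closing the argument

From now on all constants are independent of $K$. Terms that depend on $K$ carry an extra power of $z$ or $z_0$, and are absorbed.

*The bound on $\Psi$.* Equations (34) and (35) give $\Psi^2\lesssim z^3/(Hr)=a^2$ for $r\le r_*$. By (26), they also give

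$$\int_{r_*}^{2r_*}W^2dr+\int_{r_*}^{\xi_0/H}|X|^2dr\lesssim z^3/H. \tag{36}$$

Integrating $\partial_r(r\Psi)$ extends $|\Psi|\lesssim a$ to $r\le2r_*$.

*The bounds on $s$ and $P$.* Substituting $P=2Z-Fs$ in (7) gives

$$\ell(s-1)+\Big(B+\frac{2F}r\Big)(s-1)=\frac{2(Z-F)}r-B+HQ=O(a/r).$$

Let $\vartheta=r^{1/2}(f+c_0)$. Then $\vartheta(s-1)$ obeys a transport equation along $\ell$ with source $O(r^{-1/2}a)$ and damping coefficient

$$\frac{3f}{2r}+\frac{c_0f'}{f+c_0}+O(z_0^2/r).$$

On $[1,r_2]$ the first two terms are non-negative and have a positive sum. For $r\ge r_2$, the function $f$ has a positive lower bound and $f'=O(r^{-2})$. So for small $c_0>0$ the coefficient is at least $c/r$ on $r\ge1$. We take $r_0$ close enough to $1$ that this, and $f+c_0>0$, also hold on $[r_0,1]$.

Followed to the past, outgoing rays stay in the near zone and reach $S_{t_0}$. The quantity $r^{1/2}a=(z^3/H)^{1/2}$ depends only on $\tau$ and is increasing. Integration along these rays therefore gives $|s-1|\lesssim a$. Then $P=2Z-Fs$ gives $|P-1|\lesssim a$.

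*The bound on $Ys$.* Apply $Y$ to the first equation of (7), and use (5) and the second equation of (7). For $r\le r_2$ this gives

$$\ell(Ys)+\left(2B+F/r-\epsilon HP\right)Ys=O(a).$$

For $r_0$ close to $1$, the coefficient has a positive lower bound. Past-directed outgoing rays stay in $[r_0,r_2]$. Hence $|Ys|\lesssim a$.

*The far zone.* The near-zone bounds give $|\psi|+|u-Hr|\lesssim z$ for $r_c\le r\le r_*$. Since $\partial_r\Phi=q(X_+-X_-)/2\Gamma$, Eq. (36) gives

$$|\Phi|\lesssim zr_*+(rz^3/H)^{1/2}\lesssim ra,$$

that is, $|\psi|\lesssim a$. Next, by (9),

$$\partial_r[r^2(u-Hr)]=r^2(HQ/q-3H-n\psi)=O\big(r(|X|+a)\big).$$

Integrating from $r_*$ and using (36) gives $|u-Hr|\lesssim a$.

If $K$ exceeds the constants just found, every bootstrap assumption is strictly improved.

*Continuation.* With $\gamma=-\varOmega^2d\bar u\,d\bar v$, the field equations are a semilinear hyperbolic system in $1+1$ dimensions. A local solution exists by iteration. It continues as long as $\ln r$, $\ln t$, $\ln\varOmega$ and the first derivatives of $r$ and $t$ stay bounded, because the remaining derivatives obey linear transport equations (compare [22]).

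In the near zone $\varOmega^2=4|r_{\bar u}|/\ell\bar v$, and in the far zone $\varOmega^2=4t_{\bar u}t_{\bar v}/q^2$. The factors satisfy

$$\ell\ln|r_{\bar u}|=B,\qquad Y\ln(\ell\bar v)=-b,\qquad D_+\ln t_{\bar u}=D_-\ln t_{\bar v}=A.$$

Our estimates bound the right-hand sides, and so give the required bounds on every finite interval of $\tau$. Both boundaries are spacelike and need no boundary conditions. The solution therefore exists for all $\tau\ge t_0$.

This proves (a), and (b) follows from (23) and $\Gamma=Z/q$. For (c), the bound $Tm=O(Hz^3)$ shows that $m(\tau,r_0)=M_\infty+O(z^3)$. Combine this with (21) and $e^\delta=2/\ell\tau$. Finally, integrating $y$ inward from $r_1$ and using (27) gives $\sup_{r\le r_2}\Psi^2\lesssim\mathcal G$. So (d) follows from (35). ∎

## 6 Summary and Discussions

We have constructed BHs with an arbitrary NLED source in a universe driven by a scalar QF, for the whole range $-1<w<-1/3$. They arise from an open set of spherically symmetric data and have a free mass. Their event and cosmological horizons are smooth for all time. The near region converges to a static NLED BH, and the far region converges to the power-law FLRW universe.

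The outcome differs from the Kiselev-type metric of [6]. The QF leaves no static term in the metric function, and the final temperature and effective potentials are those of the isolated BH. The approach to this state is fixed by the Hubble rate through (15) and (16). In particular, the horizon does not follow the expansion of the universe in this model.

The result has the following limits. It concerns spherically symmetric solutions with a non-extremal horizon and small $Hr_+$. Non-spherical perturbations require further conditions on the NLED Lagrangian [23]. The solution is controlled for $r_0\le r\le\xi_0/H$, with $\xi_0$ arbitrary but fixed, so nothing is claimed about the core of the BH. The error exponent $\nu$ is not claimed to be optimal. Natural next steps are to remove the symmetry assumption and to include rotation.

## Data Availability Statement

This work is analytic and uses no data or code.
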